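\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\parag}[1]{\vspace{2mm}\noindent{\bf #1} }
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Polynomial Removal Bounds for Four-Term Progressions\\ in $C_{2^k}^{n}$ and $C_{3^k}^{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite abelian group, and let $C_m$ be the cyclic group of order $m$. The arithmetic removal lemma says that if $\epsilon|G|$ deletions are needed to destroy all four-term progressions in a product $A_0\times A_1\times A_2\times A_3\subset G^4$, then this product contains at least $\delta(\epsilon)|G|^2$ progressions. For a single equation in $C_p^n$, Fox and Lov\'asz showed that $\delta$ can be taken polynomial in $\epsilon$. We prove a polynomial bound for four-term progressions in $C_q^n$ whenever $q$ is a power of $2$ or of $3$, in particular in $C_4^n$, $C_8^n$ and $C_9^n$. We also show that no polynomial bound holds in $C_m^n$ when $6\mid m$. Finally, among abelian groups of fixed exponent $2^a3^b$, four-term matchings of size $|G|^{1-o(1)}$ exist precisely when the Sylow $2$-subgroup has order $|G|^{1/2+o(1)}$.
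\end{abstract}

\section{Introduction}

Let $G$ be a finite abelian group, written additively. By a \emph{progression} we mean any of the $|G|^2$ tuples $(a,a+d,a+2d,a+3d)$ with $a,d\in G$. For a quadruple $\A=(A_0,A_1,A_2,A_3)$ of subsets of $G$, let $\delta(\A)$ be the proportion of progressions which lie in $A_0\times A_1\times A_2\times A_3$. For $0<\epsilon\leqslant1$, we call $\A$ \emph{$\epsilon$-far} if at least $\epsilon|G|$ elements in total must be deleted from the four sets before no such progression remains.

The arithmetic removal lemma bounds $\delta(\A)$ from below by a positive function of $\epsilon$ alone. The first statement of this kind, for one linear equation, is due to Green \cite{Green}. Systems of equations were treated by Shapira \cite{Shapira} and by Kr\'al', Serra and Vena, whose paper \cite{KSV} covers progressions in every finite abelian group. These proofs go through hypergraph removal, and the resulting bounds are extremely weak.

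For three terms and groups of bounded exponent, the situation changed with the estimate
$$r_3(C_4^n)\leqslant(3.62)^n$$
of Croot, Lev and Pach \cite{CLP}, where $r_k(G)$ is the largest size of a set with no $k$-term progression of distinct elements. Ellenberg and Gijswijt \cite{EG} obtained the analogous result in $C_p^n$ for odd primes $p$, and it was extended to three-term matchings, also called tricolored sum-free sets, in \cite{BCCGNSU}. Petrov \cite{Petrov} recast the method in terms of group rings, which led Petrov and Pohoata \cite{PP} to
$$r_3(C_8^n)\leqslant(7.09)^n.$$
Starting from the bound for matchings, Fox and Lov\'asz \cite{FL} proved that the removal lemma for $x+y+z=0$ in $C_p^n$ holds with a polynomial bound, answering a question of Green. Together with Sauermann \cite{FLS}, they did the same for one equation in more variables.

Much less is known for four terms. Karingula and Lovett \cite{KL} showed that the relevant tensor has full slice rank in every finite abelian group, so the three-term argument does not carry over. Nevertheless, Pach and Palincza \cite{PaPa} proved that $r_k(C_6^n)/6^n$ is exponentially small for $k\leqslant6$, and Karam \cite{Karam} recently proved that
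$$r_4(C_4^n)\leqslant 3e^{-n/200}4^n.$$
Both results concern a single progression-free set. As far as we know, no polynomial removal lemma for four-term progressions was available in $C_m^n$ for any $m\geqslant4$. Our main goal is to prove one.

\begin{theorem}\label{main}
Let $q$ be a power of $2$ or a power of $3$. There is a constant $C=C(q)$ such that, in every finite abelian group of exponent dividing $q$, every $\epsilon$-far quadruple $\A$ satisfies
$$\delta(\A)\geqslant(\epsilon/2)^C.$$
\end{theorem}

One might expect the two cases to combine, since this is what happens for progression-free sets in \cite{PaPa}. They do not.

\begin{theorem}\label{six}
There is a constant $c>0$ with the following property. If $6\mid m$, then for arbitrarily small $\epsilon>0$ there exist $n$ and an $\epsilon$-far quadruple $\A$ in $C_m^n$ with
$$\delta(\A)\leqslant\exp\left(-c\log^{3/2}(1/\epsilon)\right).$$
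\end{theorem}

Thus for $m=2^a3^b>1$, the removal lemma for four-term progressions in $C_m^n$ is polynomial if and only if $m$ is a prime power.

The reason for this is best seen in terms of matchings. Call two progressions \emph{disjoint} if they differ in each of the four positions. A \emph{matching} is a family of pairwise disjoint progressions such that, if $A_j$ is the set of their terms in position $j$, then $A_0\times A_1\times A_2\times A_3$ contains no other progression. Let $M_4(G)$ be the largest size of a matching, and let $G_p$ be the Sylow $p$-subgroup of $G$.

\begin{theorem}\label{match}
Let $G$ be a finite abelian group of exponent dividing $m$.

(i) If $\max\{|G_2|,|G_3|\}\geqslant|G|^{1/2+\rho}$ with $\rho>0$, then $M_4(G)\leqslant C|G|^{1-c}$, where $C,c>0$ depend only on $m$ and $\rho$.

(ii) For some $C=C(m)$, we have $M_4(G)\geqslant\min\{|G_2|,|G_3|\}^2\exp\left(-C\log^{2/3}|G|\right)$.

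In particular, if $m=2^a3^b$ is fixed and $|G|\to\infty$, then $M_4(G)=|G|^{1-o(1)}$ if and only if $|G_2|=|G|^{1/2+o(1)}$.
\end{theorem}

Theorem \ref{main} also gives a counting statement for a single set.

\begin{corollary}
Let $q$ be a power of $p\in\{2,3\}$. A set $A\subset C_q^n$ of density $\alpha$ contains at least $(\alpha/2)^Cq^{2n}$ progressions. If none of them has a common difference of order $q$, then $\alpha\leqslant2p^{-n/C}$.
\end{corollary}

Indeed, the constant progressions show that $(A,A,A,A)$ is $\alpha$-far, and only a proportion $p^{-n}$ of all differences have order less than $q$. For $q=4$ this recovers Karam's theorem with a worse constant.

\section{Regularization and Random Sampling}

We first reduce Theorem \ref{main} to the case where the rank of the group is proportional to $\log(1/\epsilon)$. The two lemmas below follow Fox and Lov\'asz \cite{FL}, with a random homomorphism in place of their random subspace. From now until the end of Section \ref{sec:removal}, $q=p^k$ with $p\in\{2,3\}$ and $k\geqslant1$.

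\begin{lemma}\label{reg}
Let $\A$ be $\epsilon$-far. There are an integer $t\geqslant1$ and a quadruple $\A'$ of subsets $A_j'\subset A_j$ with the following properties. The density $\delta'=\delta(\A')$ lies in $(2^{-t},2^{1-t}]$, and every element of $A_j'$ occurs in position $j$ of at most $K\delta'|G|$ progressions of $\A'$, where $K=4t^2/\epsilon$.
\end{lemma}

\begin{proof}
As long as the current density is positive, it determines $t$ and $K$. If some element violates the second property, delete it and repeat. For a given $t$, each deletion destroys more than $4t^2\epsilon^{-1}2^{-t}|G|$ out of at most $2^{1-t}|G|^2$ progressions. Hence there are at most $\epsilon|G|/(2t^2)$ deletions with this value of $t$, and fewer than $\epsilon|G|$ altogether. Since $\A$ is $\epsilon$-far, the process stops at a positive density.
\end{proof}

\begin{lemma}\label{sample}
In the setting of Lemma \ref{reg}, suppose that the exponent of $G$ divides $q$. Then there is a quadruple $\mathcal B$ in $C_q^t$ which contains at least $q^t/(32K)$ pairwise disjoint progressions and satisfies $\delta(\mathcal B)\leqslant32K\cdot2^{-t}$.
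\end{lemma}

\begin{proof}
Choose a homomorphism $\theta:C_q^t\to G$ and a progression $\omega=(\omega_0,\dots,\omega_3)$ in $G$ uniformly and independently, and put
$$B_j=\{z\in C_q^t:\ \omega_j+\theta(z)\in A_j'\}.$$
Let $Z$ be the number of progressions in $\mathcal B$. Let $S$ be the number of ordered pairs of them which are not disjoint, equal pairs included.

For a fixed progression $\pi$ in $C_q^t$, its image $\omega+\theta(\pi)$ is a uniform progression in $G$, independent of $\theta$. So $\mathbb EZ=Z_0:=\delta'q^{2t}$. A second progression which agrees with $\pi$ in position $j$ is determined by the difference $e$ of the two common differences. If $e\notin pC_q^t$, then $\theta(e)$ is uniform in $G$, and both images lie in $\A'$ with probability at most $\delta'\cdot K\delta'$. There are $p^{-t}q^t\leqslant\delta'q^t$ other values of $e$, and for these we bound the probability by $\delta'$. Therefore
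$$\mathbb ES\leqslant4(K+1)\delta'^2q^{3t}\leqslant8KZ_0^2/q^t.$$
It follows that $Z-Z_0/2-q^tS/(16KZ_0)$ has non-negative expectation. Fix an outcome where it is non-negative, so that
$$Z\geqslant Z_0/2\quad\text{and}\quad S\leqslant16KZ_0Z/q^t.$$
Cauchy--Schwarz gives $S\geqslant Z^2/q^t$, hence $Z\leqslant16KZ_0$, which implies the bound on $\delta(\mathcal B)$. By Tur\'an's theorem, $\mathcal B$ contains at least $Z^2/S\geqslant q^t/(32K)$ pairwise disjoint progressions.
\end{proof}

It is now enough to prove the following statement, which we do in Section \ref{sec:removal}.

\begin{proposition}\label{dense}
There are $\tau\in(0,1/4]$ and $n_0$, depending only on $q$, such that the following holds for $n\geqslant n_0$. If a quadruple $\mathcal B$ in $C_q^n$ contains at least $e^{-\tau n}q^n$ pairwise disjoint progressions, then $\delta(\mathcal B)\geqslant e^{-n/4}$.
\end{proposition}

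To deduce Theorem \ref{main}, take $t$, $K$ and $\mathcal B$ from the two lemmas. If we had both $t\geqslant n_0$ and $32K\leqslant e^{\tau t}$, then the proposition would give
$$e^{-t/4}\leqslant\delta(\mathcal B)\leqslant e^{t/4}2^{-t},$$
which is false because $e^{1/2}<2$. So either $t<n_0$ or $e^{\tau t}<128t^2/\epsilon$. In both cases $t\leqslant C\log_2(2/\epsilon)$ for some $C=C(q)$, and $\delta(\A)\geqslant\delta'>2^{-t}\geqslant(\epsilon/2)^C$.

\section{Subspaces on which progressions have low rank}

In the group ring method of \cite{Petrov,PP}, one finds three subspaces of small codimension whose product is zero. By \cite{KL}, there are no such subspaces for four-term progressions. We find instead subspaces of small codimension on which two of the four terms interact with the other two through a space of small dimension.

\parag{Degrees.}Write $\F=\F_p$. Let $X=\prod_iC_{q_i}$ be an abelian group of exponent dividing $q$, with at most $n$ cyclic factors and with generators $e_i$. The group ring $\F[X]$ acts by translations on the space $\F^X$ of functions $X\to\F$. Put $\Delta_hf(x)=f(x+h)-f(x)$. We say that $\deg f\leqslant d$ if every product of $d+1$ operators $\Delta_h$ kills $f$, and we set $\deg0=-\infty$. Degrees are invariant under translation, so they also make sense for functions on a coset of $X$ in a larger group.

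Let $D_X=\sum_i(q_i-1)$. For $0\leqslant\lambda_i<q_i$, write $|\lambda|=\sum_i\lambda_i$ and $\binom x\lambda=\prod_i\binom{x_i}{\lambda_i}$. By Lucas' theorem, the latter is a well-defined function $X\to\F$. We use four standard facts.

\smallskip
(a) The functions $\binom x\lambda$ form a basis of $\F^X$, and $\deg\binom x\lambda=|\lambda|$ by Pascal's rule.

(b) By the Leibniz rule for differences, $\deg(fg)\leqslant\deg f+\deg g$.

(c) If $\deg f<D_X$, then $\sum_xf(x)=0$, since $\prod_i\Delta_{e_i}^{q_i-1}$ is summation over $X$.

(d) We have $\Delta_{ph}=\Delta_h^p$. Hence the restriction of $f$ to a coset of $pX$ has degree at most $(\deg f)/p$ on that coset.

\smallskip
For $s>0$ and a coset $Q$ of $X$, let $W_s(Q)$ be the space of functions on $Q$ of degree at most $D_X/2+s$. By (a) and Hoeffding's inequality,
\begin{equation}\label{hoeff}
\codim W_s(Q)\leqslant\exp\left(-\frac{2s^2}{q^2n}\right)|Q|.
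\end{equation}

\parag{Linked pairs.}We need a class of configurations which contains progressions and is closed under passing to cosets. A \emph{linked pair} consists of two abelian groups $X,Y$ of exponent dividing $q$, each with at most $n$ cyclic factors, and homomorphisms
$$\phi:Y\to pX,\qquad\psi:X\to Y.$$
Its \emph{configurations} are the tuples $(x,\ x+\phi y,\ y,\ y+\psi x)$ with $x\in X$, $y\in Y$. Its \emph{form} is
$$T(f,f',g,g')=\sum_{x\in X,\,y\in Y}f(x)f'(x+\phi y)g(y)g'(y+\psi x).$$

If $(a_0,a_1,a_2,a_3)$ is a progression in an abelian $p$-group $P$, then
\begin{equation}\label{ap}
\begin{aligned}
(a_2,-a_0,a_1,-a_3)&=(x,\ x-2y,\ y,\ y-2x)&&\text{for }p=2,\\
(a_0,-\tfrac12a_3,a_1,\tfrac12a_2)&=(x,\ x-\tfrac32y,\ y,\ y-\tfrac12x)&&\text{for }p=3.
\end{aligned}
\end{equation}
So, after reordering the positions and applying an automorphism in each, progressions are the configurations of a linked pair with $X=Y=P$. This is the only place where we need $p\in\{2,3\}$.

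For a coset $Q$ of $pX$ in $X$, let $T_Q$ be the part of the sum $T$ with $x\in Q$. Since $\phi y\in pX$, it involves only the restrictions of $f$ and $f'$ to $Q$. The next lemma is the algebraic core of the paper. For progressions in $C_4^n$ it is close to the rank estimate of Karam \cite[Proposition 3.1]{Karam}, who also groups the four terms into two pairs.

\begin{lemma}\label{lowrank}
For every $\beta>0$ there is $\gamma=\gamma(\beta,q)>0$ such that the following holds for every linked pair, provided that $n$ is large in terms of $\beta$ and $q$. There are subspaces $W(Y)\subset\F^Y$ and $W(Q)\subset\F^Q$, for each coset $Q$ of $pX$ in $X$, such that

(i) $\codim W(Y)\leqslant e^{-\gamma n}|Y|$ and $\codim W(Q)\leqslant e^{-\gamma n}|Q|$;

(ii) the bilinear forms $T_Q(f,f',\cdot,\cdot)$ on $W(Y)\times W(Y)$, taken over all $Q$ and all $f,f'\in W(Q)$, together span a space of dimension at most $e^{\beta n}$.
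\end{lemma}

\begin{proof}
Take $W(Y)=W_s(Y)$ and $W(Q)=W_s(Q)$, with $s=\lambda n$ for a constant $\lambda\in(0,1)$ chosen below. By \eqref{hoeff}, (i) holds with $\gamma=2\lambda^2/q^2$.

Let $e_i$ and $e_i'$ be the generators of $X$ and $Y$, and put $\Delta_\phi^\mu=\prod_i\Delta_{\phi e_i'}^{\mu_i}$ and $\Delta_\psi^\nu=\prod_i\Delta_{\psi e_i}^{\nu_i}$. Translation by $\phi y$ is the operator $\prod_i(1+\Delta_{\phi e_i'})^{y_i}$, and similarly for $\psi x$. The binomial theorem gives
$$f'(x+\phi y)=\sum_\mu\binom y\mu\Delta_\phi^\mu f'(x),\qquad g'(y+\psi x)=\sum_\nu\binom x\nu\Delta_\psi^\nu g'(y).$$
This separates the variables:
\begin{equation}\label{expand}
T_Q(f,f',g,g')=\sum_{\mu,\nu}\left(\sum_{x\in Q}\binom x\nu f(x)\Delta_\phi^\mu f'(x)\right)\left(\sum_{y\in Y}\binom y\mu g(y)\Delta_\psi^\nu g'(y)\right).
\end{equation}

Suppose that $f,f'\in W(Q)$ and $g,g'\in W(Y)$. All the differences in $\Delta_\phi^\mu$ are taken along $pX$. So, by (a), (b) and (d), the function summed over $Q$ has degree at most $|\nu|/p+D_{pX}+2s-|\mu|$. The function summed over $Y$ has degree at most $|\mu|+D_Y+2s-|\nu|$. By (c), a term of \eqref{expand} vanishes unless
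$$|\mu|\leqslant|\nu|/p+2s\quad\text{and}\quad|\nu|\leqslant|\mu|+2s.$$
Since $p\geqslant2$, these force $|\nu|\leqslant8s$ and $|\mu|\leqslant6s$.

The second factor in \eqref{expand} is a bilinear form in $(g,g')$ which does not depend on $Q$, $f$ or $f'$. So the dimension in (ii) is at most the number of vectors in $\mathbb Z_{\geqslant0}^{2n}$ with sum at most $14s$. Weighting a vector of sum $u$ by $\lambda^{u-14s}$, we see that this number is at most
$$\left(\lambda^{-14\lambda}(1-\lambda)^{-2}\right)^n,$$
which is at most $e^{\beta n}$ once $\lambda$ is small enough.
\end{proof}

\section{Upper bounds for four-term matchings}

As a first application, we prove part (i) of Theorem \ref{match}. Here and below, $\F^A$ is identified with the space of functions supported on $A$. Note that intersecting with a subspace of codimension $\kappa$ lowers any dimension by at most $\kappa$.

\begin{proof}[Proof of Theorem \ref{match}(i)]
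Write $G=P\times H$, where $P=G_p$ has order at least $|G|^{1/2+\rho}$, and let $q$ be the largest power of $p$ dividing $m$. We may assume that $|G|$ is large. Apply Lemma \ref{lowrank} to the linked pair \eqref{ap}, with $n=\lfloor\log_2|G|\rfloor$ and $\beta=\rho\log2$.

Let $\Lambda(f,f',g,g')$ be the sum, over all progressions in $G$, of the product of the four functions at the four terms, the positions being ordered as in \eqref{ap}. This is a sum of $|H|^2$ copies of $T$, one for each progression in $H$. Impose the conditions of Lemma \ref{lowrank} on every coset of $P$. We obtain four subspaces of $\F^G$, each of codimension at most $\kappa=e^{-\gamma n}|G|$, on which
\begin{equation}\label{split}
\Lambda(f,f',g,g')=\sum_{i=1}^RE_i(f,f')F_i(g,g'),\qquad R\leqslant e^{\beta n}|H|^2\leqslant|G|^{1-\rho},
\end{equation}
with bilinear forms $E_i$ and $F_i$.

Now take a matching of size $M$ and keep only the functions supported on its terms. They form four subspaces of $\F^M$ of codimension at most $\kappa$, on which $\Lambda=\sum_{i=1}^Mf(i)f'(i)g(i)g'(i)$. A $d$-dimensional space of functions has a member with at least $d$ non-zero values (see \cite{EG} or \cite[Lemma 5.2]{PP}). So we can fix $f'$ and $g'$ with at most $\kappa$ zeros each. The resulting diagonal form in $(f,g)$ has rank at least $M-2\kappa$ on $\F^M\times\F^M$, hence rank at least $M-4\kappa$ on our subspaces. By \eqref{split}, that rank is at most $R$. Thus
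$$M\leqslant4e^{-\gamma n}|G|+|G|^{1-\rho}.\qedhere$$
\end{proof}

\section{Polynomial bounds for the removal lemma}\label{sec:removal}

For three terms, random sampling turns a bound for matchings into a removal lemma \cite{FL}. Here two distinct progressions can share two terms, and sampling need not separate them. So we prove Proposition \ref{dense} directly, by an induction which fixes the base $p$ digits of $x$ and $y$ alternately.

Fix a linked pair and a quadruple $\A=(A,A',B,B')$ with $A,A'\subset X$ and $B,B'\subset Y$. Call $\A$ \emph{$\sigma$-robust} if $T$ is not identically zero on $U\times U'\times V\times V'$ whenever
$$U\subset\F^A,\quad U'\subset\F^{A'},\quad V\subset\F^B,\quad V'\subset\F^{B'}$$
are subspaces of codimensions at most $\sigma|X|$, $\sigma|X|$, $\sigma|Y|$ and $\sigma|Y|$ in these four spaces.

The first lemma shows that many disjoint configurations make a quadruple robust. It is an averaged form of the leading term argument of Sawin and Tao \cite{ST}.

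\begin{lemma}\label{start}
Suppose that $\A$ contains $M$ pairwise disjoint configurations and that $T$ vanishes on $U\times U'\times V\times V'$. Then the sum of the four codimensions is at least $M$.
\end{lemma}

\begin{proof}
Rename the sets $A_1,\dots,A_4$ and the subspaces $U_1,\dots,U_4$. Choose a linear order on $X$ in which every coset of every subgroup $p^iX$ is an interval, and likewise on $Y$. Let $\leqslant_j$ be the order on the group containing $A_j$ if $j=1,3$, and its reverse if $j=2,4$.

For an element $h$ of that group, call $a\in A_j$ \emph{$h$-leading} if some $f\in U_j$ satisfies $f(a)\neq0$ and $a+h\leqslant_jb+h$ for all $b\in\supp f$. By Gaussian elimination, exactly $\dim U_j$ elements of $A_j$ are $h$-leading. Let $w_j(a)$ be the proportion of $h$ for which $a$ is not $h$-leading. Then
$$\sum_{a\in A_j}w_j(a)=\codim U_j.$$
So it suffices to show that $\sum_jw_j(\omega_j)\geqslant1$ for every configuration $\omega=(\omega_1,\dots,\omega_4)$ in $\A$.

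Suppose that this fails for some $\omega$. Choose $u\in X$ and $v\in Y$ uniformly, and put $h_j=u-\omega_j$ for $j=1,2$ and $h_j=v-\omega_j$ for $j=3,4$. Each $h_j$ is uniform, so for some $u,v$ all four $\omega_j$ are $h_j$-leading. Let $f_j\in U_j$ be the corresponding functions. Any configuration in the product of their supports has the form $\omega+(x,\ x+\phi y,\ y,\ y+\psi x)$, where
$$u+x+\phi y\leqslant u\leqslant u+x\quad\text{and}\quad v+y+\psi x\leqslant v\leqslant v+y.$$

Assume that $y\in p^iY$, as is the case for $i=0$. Then $\phi y\in p^{i+1}X$, so the outer terms of the first chain lie in one coset of $p^{i+1}X$. This coset is an interval, so it contains $u$, and hence $x\in p^{i+1}X$. Now $\psi x\in p^{i+1}Y$, and the second chain gives $y\in p^{i+1}Y$ in the same way. By induction, $x=0$ and $y=0$. Therefore $T(f_1,\dots,f_4)=\prod_jf_j(\omega_j)\neq0$, a contradiction.
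\end{proof}

\parag{Passing to cosets.}Since $\psi(pX)\subset pY$, the groups $Y$ and $pX$, in this order, form a linked pair with the maps $\psi|_{pX}$ and $\phi$. For a coset $Q=x_0+pX$, define a quadruple in this new pair by
$$\A_Q=\big(B,\ B'-\psi x_0,\ (A\cap Q)-x_0,\ (A'\cap Q)-x_0\big).$$
The configurations of $\A_Q$ correspond to those of $\A$ with $x\in Q$, and the form of the new pair corresponds to $T_Q$. Thus $\A_Q$ fails to be $\sigma$-robust exactly when $T_Q$ vanishes on a product of subspaces
\begin{equation}\label{witness}
U_Q\subset\F^{A\cap Q},\quad U_Q'\subset\F^{A'\cap Q},\quad V_Q\subset\F^B,\quad V_Q'\subset\F^{B'}
\end{equation}
of codimensions at most $\sigma|Q|$, $\sigma|Q|$, $\sigma|Y|$ and $\sigma|Y|$.

We would like to assemble these subspaces over all $Q$. The $U_Q$ have disjoint supports, so they cause no trouble. The $V_Q$ all lie in the same space, and their intersection may be zero. Lemma \ref{lowrank} shows that only a few of them need to be intersected.

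\begin{lemma}\label{descent}
For every $\beta>0$ there is $\alpha=\alpha(\beta,q)\in(0,\beta]$ such that the following holds when $n$ is large in terms of $\beta$ and $q$. If $\A$ is $e^{-\alpha n}$-robust, then $\A_Q$ is $e^{-\beta n}$-robust for at least a proportion $e^{-\beta n}$ of the cosets $Q$ of $pX$ in $X$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lowrank} with $\beta/2$ to get $\gamma$, $W(Q)$ and $W(Y)$. Put
$$\alpha=\tfrac12\min\{\gamma,\beta/2\},\qquad\sigma=e^{-\beta n}.$$
Call $Q$ \emph{bad} if $\A_Q$ is not $\sigma$-robust, and fix subspaces \eqref{witness} for each bad $Q$. Suppose that more than a proportion $1-\sigma$ of the cosets are bad. Then
$$U=\bigoplus_{Q\text{ bad}}\big(U_Q\cap W(Q)\big),\qquad U'=\bigoplus_{Q\text{ bad}}\big(U_Q'\cap W(Q)\big)$$
have codimension at most $(2\sigma+e^{-\gamma n})|X|$ in $\F^A$ and $\F^{A'}$.

Consider the forms $T_Q(f,f',\cdot,\cdot)$ on $W(Y)\times W(Y)$ with $Q$ bad, $f\in U_Q\cap W(Q)$ and $f'\in U_Q'\cap W(Q)$. By Lemma \ref{lowrank}, some $R\leqslant e^{\beta n/2}$ of them span all the others. Let $Q_1,\dots,Q_R$ be the cosets they come from, and put
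$$V=\F^B\cap W(Y)\cap\bigcap_{i=1}^RV_{Q_i},\qquad V'=\F^{B'}\cap W(Y)\cap\bigcap_{i=1}^RV_{Q_i}'.$$
These have codimension at most $(R\sigma+e^{-\gamma n})|Y|$ in $\F^B$ and $\F^{B'}$.

Each of the $R$ spanning forms vanishes on $V\times V'$, so all the forms under consideration do. Since $T=\sum_QT_Q$, it follows that $T$ vanishes on $U\times U'\times V\times V'$. But $2\sigma+e^{-\gamma n}$ and $R\sigma+e^{-\gamma n}$ are both at most $3e^{-2\alpha n}$, which is at most $e^{-\alpha n}$ for large $n$. This contradicts the robustness of $\A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
Recall that $q=p^k$. Put $\beta_{2k}=1/(8k)$, define $\beta_{i-1}=\alpha(\beta_i,q)$ for $i=2k,\dots,1$, and let $\tau=\beta_0/2$. Use \eqref{ap} to view $\mathcal B$ as a quadruple in a linked pair with $X=Y=P=C_q^n$. For large $n$ we have $e^{-\tau n}>4e^{-\beta_0n}$, so $\mathcal B$ is $e^{-\beta_0n}$-robust by Lemma \ref{start}.

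Now pass to cosets $2k$ times. The underlying groups change as follows:
$$(P,P)\to(P,pP)\to(pP,pP)\to(pP,p^2P)\to\dots\to(0,0).$$
Each step splits every current class of configurations into parts of equal size. By Lemma \ref{descent}, if a class is $e^{-\beta_{i-1}n}$-robust before step $i$, then at least a proportion $e^{-\beta_in}$ of its parts are $e^{-\beta_in}$-robust. After the last step every class is a single configuration. If such a class is robust, then its four sets are non-empty, so the configuration lies in $\mathcal B$. Hence
$$\delta(\mathcal B)\geqslant e^{-(\beta_1+\dots+\beta_{2k})n}\geqslant e^{-n/4}.$$
This proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\section{A Behrend-type construction in exponent six}

It remains to prove Theorem \ref{six} and part (ii) of Theorem \ref{match}. In exponent $2$, a progression satisfies $a_0=a_2$ and $a_1=a_3$. In exponent $3$, it satisfies $a_0=a_3$, and once $a_0$ is known, $a_1$ and $a_2$ determine each other. Together these relations join the four positions in a cycle. The following lemma exploits such a cycle. It is the four-cycle case of a construction of Vrana and Christandl \cite{VC}, in the spirit of Behrend \cite{Behrend}, and we include the proof.

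\begin{lemma}\label{cycle}
Let $r\geqslant2$, and let $E,F$ be sets with $|E|\geqslant2^{r^2+r}$ and $|F|\geqslant2^{r^2}$. There is a set $\mathcal S\subset E\times E\times F\times F$ of size at least $2^{2r^2-9r}$ such that any four members $(x_j,y_j,u_j,v_j)$, $0\leqslant j\leqslant3$, with
$$x_0=x_2,\quad y_1=y_3,\quad u_0=u_3,\quad v_1=v_2$$
are all equal.
\end{lemma}

\begin{proof}
For $u,v\in\{1,\dots,2^r\}^r$, each of $\|u\|^2$, $\|v\|^2$ and $\langle u,v\rangle$ takes at most $r4^r\leqslant2^{3r}$ values. Fix the most popular triple of values, and let $\mathcal S$ consist of the corresponding tuples $(u+v,u-v,u,v)$. The vectors in the four positions can be labelled injectively by elements of $E,E,F,F$.

Given four members as in the statement, let $x,y,u,v$ be the four common values. Then
\begin{align*}
\|x-u-v\|^2+\|y-u+v\|^2={}&\|x\|^2+\|y\|^2+2\|u\|^2+2\|v\|^2\\
&-2\langle x,u\rangle+2\langle y,v\rangle-2\langle x,v\rangle-2\langle y,u\rangle.
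\end{align*}
The four inner products are computed within members $0,1,2,3$, respectively. Every term on the right is therefore determined by the fixed triple, so the right side has the value it takes when the four members coincide, namely $0$. Thus $x=u+v$ and $y=u-v$. Any two entries of a member determine it, so all four members equal $(x,y,u,v)$.
\end{proof}

The relation between $a_1$ and $a_2$ is available only where $a_0$ is already known. We arrange this by using many blocks, each of which supplies that relation for the next.

\begin{lemma}\label{chain}
If $E$ and $F$ in Lemma \ref{cycle} are abelian groups of exponents $2$ and $3$, then $M_4(E^L\times F^{L+1})\geqslant|\mathcal S|^L$ for every $L\geqslant1$.
\end{lemma}

\begin{proof}
To a sequence $\mathbf s=(x^i,y^i,u^i,v^i)_{i=1}^L\in\mathcal S^L$, with the convention $u^0=v^{L+1}=0$, associate the progression whose coordinates are
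\begin{align*}
&(x^i,\ y^i,\ x^i,\ y^i)&&\text{in the copy of $E$ with index }i=1,\dots,L,\\
&(u^i,\ u^i+v^{i+1},\ u^i+2v^{i+1},\ u^i)&&\text{in the copy of $F$ with index }i=0,\dots,L.
\end{align*}
Take four sequences $\mathbf s_0,\dots,\mathbf s_3$, and suppose that choosing the term in position $j$ from $\mathbf s_j$ gives a progression. We claim that the sequences are equal. This implies both that our progressions are pairwise disjoint and that they form a matching.

From the exponents of $E$ and $F$ we get $x_0^i=x_2^i$, $y_1^i=y_3^i$ and $u_0^i=u_3^i$ for all $i$. Suppose that $u_j^{i-1}$ has the same value $u$ for all $j$, as it does for $i=1$. In the copy of $F$ with index $i-1$, the progression begins with $u$, $u+v_1^i$, $u+2v_2^i$, and so $v_1^i=v_2^i$. By Lemma \ref{cycle}, the four sequences have the same $i$-th entry. In particular the $u_j^i$ agree, and the claim follows by induction.
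\end{proof}

From now on, take $|E|=2^{r^2+r}$ and $2^{r^2}\leqslant|F|<3\cdot2^{r^2}$, so that $|F|\leqslant|E|$.

\begin{proof}[Proof of Theorem \ref{six}]
Let $G=E^r\times F^{r+1}$ and $\epsilon=2^{-13r^2}$. Since $2r^3\leqslant\log_2|G|\leqslant2r^3+4r^2$, Lemma \ref{chain} gives a matching of size at least $\epsilon|G|$. The quadruple formed by its terms has density at most $1/|G|\leqslant2^{-2r^3}$.

Let $\A$ be the preimage of this quadruple under a surjective homomorphism $C_m^n\to G$, which exists for large $n$. The density is unchanged. Lift each progression of the matching and take all its translates by the kernel. This gives at least $\epsilon m^n$ pairwise disjoint progressions in $\A$, so $\A$ is $\epsilon$-far. As $r$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{match}(ii)]
Write $N_G=\min\{|G_2|,|G_3|\}$. Suppose first that the exponent of $G$ divides $6$. We may assume that $\ell=\log_2N_G$ is large. Put $r=\lceil\ell^{1/3}\rceil$ and $L=\lfloor\ell/(r^2+r)\rfloor-1\leqslant r$. Then $E^L\times F^{L+1}$ embeds in $G$, and so
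$$\log_2M_4(G)\geqslant L(2r^2-9r)\geqslant2\ell-O(\ell^{2/3}).$$

For general $G$ we use the inequality $M_4(G)\geqslant M_4(H)M_4(G/H)$, valid for every subgroup $H$. To see it, lift each progression of a matching in $G/H$ and add to it each progression of a matching in $H$.

If $N_G=1$, there is nothing to prove. Otherwise, consider the subgroups $\{g:2g=0\}$ and $\{g:3g=0\}$. Let $H$ be the product of the smaller one with a minimal subgroup of the other of at least the same order. Both Sylow subgroups of $H$ have order at most $3N_H$, so $N_HN_{G/H}\geqslant N_G/3$. The first case applies to $H$, and the exponent of $G/H$ is a proper divisor of the exponent of $G$. Induction on the exponent completes the proof.
\end{proof}

\section{Concluding Remarks}

Our results say nothing about four-term progressions in $C_p^n$ for primes $p\geqslant5$, which are the case of greatest interest. Lemma \ref{lowrank} depends on two of the terms being congruent modulo $p$. Without this, its two degree inequalities only give $\big||\mu|-|\nu|\big|\leqslant2s$, which does not bound $|\mu|$ or $|\nu|$. We also do not improve the three-term bounds of \cite{CLP,PP}.

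The constant $C(q)$ in Theorem \ref{main} is effective, but it deteriorates with each of the $2k$ applications of Lemma \ref{descent}. Fox and Lov\'asz found the optimal exponent for three terms, and it would be interesting to do the same here, even for $q=4$. We have not tried to optimize the exponent $3/2$ in Theorem \ref{six}.

\begin{thebibliography}{99}
\small

\bibitem{Behrend} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Nat. Acad. Sci. USA} 32 (1946), 331--332.

\bibitem{BCCGNSU} J. Blasiak, T. Church, H. Cohn, J. A. Grochow, E. Naslund, W. F. Sawin and C. Umans, On cap sets and the group-theoretic approach to matrix multiplication, \emph{Discrete Anal.} 2017:3.

\bibitem{CLP} E. Croot, V. F. Lev and P. P. Pach, Progression-free sets in $\mathbb Z_4^n$ are exponentially small, \emph{Ann. of Math.} 185 (2017), 331--337.

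\bibitem{EG} J. S. Ellenberg and D. Gijswijt, On large subsets of $\mathbb F_q^n$ with no three-term arithmetic progression, \emph{Ann. of Math.} 185 (2017), 339--343.

\bibitem{FL} J. Fox and L. M. Lov\'asz, A tight bound for Green's arithmetic triangle removal lemma in vector spaces, \emph{Adv. Math.} 321 (2017), 287--297.

\bibitem{FLS} J. Fox, L. M. Lov\'asz and L. Sauermann, A polynomial bound for the arithmetic $k$-cycle removal lemma in vector spaces, arXiv:1709.04440.

\bibitem{Green} B. Green, A Szemer\'edi-type regularity lemma in abelian groups, with applications, \emph{Geom. Funct. Anal.} 15 (2005), 340--376.

\bibitem{Karam} T. Karam, A rank on order-4 tensors and exponentially small density for subsets of $\mathbb Z_4^n$ without 4-term progressions, arXiv:2612.27199.

\bibitem{KL} S. R. Karingula and S. Lovett, Limitations of the slice rank method in additive combinatorics, arXiv:2609.27044.

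\bibitem{KSV} D. Kr\'al', O. Serra and L. Vena, On the removal lemma for linear systems over Abelian groups, \emph{European J. Combin.} 34 (2013), 248--259.

\bibitem{PaPa} P. P. Pach and R. Palincza, Sets avoiding six-term arithmetic progressions in $\mathbb Z_6^n$ are exponentially small, \emph{SIAM J. Discrete Math.} 36 (2022).

\bibitem{Petrov} F. Petrov, Combinatorial results implied by many zero divisors in a group ring, arXiv:1606.03256.

\bibitem{PP} F. Petrov and C. Pohoata, Improved bounds for progression-free sets in $C_8^n$, arXiv:1805.05549.

\bibitem{ST} W. Sawin and T. Tao, Notes on the ``slice rank'' of tensors, blog post, \emph{What's new}, 24 August 2016.

\bibitem{Shapira} A. Shapira, A proof of Green's conjecture regarding the removal properties of sets of linear equations, arXiv:0807.4901.

\bibitem{VC} P. Vrana and M. Christandl, Entanglement distillation from Greenberger--Horne--Zeilinger shares, arXiv:1603.03964.

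\end{thebibliography}

\end{document}
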